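\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Examples}[Theorem]{Examples}

\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\fa}{fa}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ci}{\mathrel{\perp\!\!\!\perp}}

\begin{document}

\title{Bayesian networks with prime Markov ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the acyclic directed graphs whose global Markov ideal is prime for all sizes of the state spaces. Equivalently, we determine when conditional independence generates all polynomial relations of a discrete Bayesian network. The obstructions are two induced subgraphs on four vertices and the chordless cycles of length at least four, with the exception of the square with two sinks. We also solve the corresponding problem for the local Markov ideal. Such classifications were known for networks with at most four vertices, by work of Garcia, Stillman and Sturmfels.
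\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be an acyclic directed graph on $[n]=\{1,\ldots,n\}$, labeled so that $i<j$ for each arrow $i\to j$. We write $\pa(j)$ for the set of parents of $j$ and call $\fa(j)=\pa(j)\cup\{j\}$ the \emph{family} of $j$. A set $U\subseteq[n]$ is \emph{ancestral} if $\fa(j)\subseteq U$ for all $j\in U$. These sets $\fa(j)$ are then the \emph{families of $U$}, and the \emph{moral graph} $\Gamma_U$ joins two vertices of $U$ if some family of $U$ contains both.

Fix a field $K$ and a vector $d=(d_1,\ldots,d_n)$ of integers $d_i\geq2$. Put $\X_A=\prod_{i\in A}[d_i]$ and $S=K[p_x:x\in\X_{[n]}]$. An element $x\in\X_A$ is said to have \emph{support} $A$. Its restriction to $F\subseteq A$ is written $x_F$, and the \emph{marginal} $p_x$ is the sum of the variables $p_y$ with $y_A=x$. For disjoint sets $A,A',C$ the conditional independence statement $A\ci A'\mid C$ stands for the $2$-minors of the matrices $(p_{aa'c})_{a\in\X_A,\,a'\in\X_{A'}}$, one for each $c\in\X_C$.

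The \emph{global Markov ideal} $I_G\subseteq S$ is generated by the statements for which $C$ separates $A$ from $A'$ in $\Gamma_U$, where $U$ is the smallest ancestral set containing $A\cup A'\cup C$. This condition is equivalent to d-separation, see \cite[Section 3.2]{L}. The \emph{local Markov ideal} $L_G$ is generated by the statements $\{i\}\ci A'\mid\pa(i)$, where $A'$ consists of the vertices outside $\fa(i)$ which are not descendants of $i$.

The network also has a parametrization. Let $\widetilde Q=K[q_i(v):i\in[n],\,v\in\X_{\fa(i)}]$, and let $\varphi\colon\widetilde Q\to Q$ be the quotient by the relations $\sum_{a\in[d_i]}q_i(w,a)=1$ for $w\in\X_{\pa(i)}$. If $x$ has ancestral support $U$, we set
\[
q^x=\prod_{i\in U}q_i(x_{\fa(i)}).
\]
Define $\Phi\colon S\to Q$ on the variables by $\Phi(p_x)=\varphi(q^x)$. The same formula then holds for every $x$ with ancestral support. The homogeneous elements of $\ker\Phi$ generate a prime ideal $P_G$, the ideal of all relations of the network.

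By the factorization theorem \cite[Theorem 3.27]{L}, the ideals $L_G\subseteq I_G\subseteq P_G$ have the same nonnegative real zeros. Garcia, Stillman and Sturmfels \cite{GSS} raised the problem of how far this remains true for complex zeros and for the ideals themselves. They showed that $P_G$ is a minimal prime of both Markov ideals, and that $I_G=P_G$ if each vertex has at most one parent. They also classified the networks on four vertices and, by computer, the binary networks on five vertices. For undirected graphs, Geiger, Meek and Sturmfels \cite{GMS} showed that conditional independence generates all relations exactly for the chordal graphs; see also \cite{Do,HS}. This gives $I_G=P_G$ when $G$ is \emph{perfect}, that is, when each $\pa(j)$ is a clique. The work closest to ours is that of Nicklasson \cite{N}, on graphs which become perfect when their sinks are removed. For these she proved that $I_G$ contains all quadrics of $P_G$, and she gave a necessary condition for $P_G$ to be generated by quadrics.

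In this paper we decide, for every $G$, whether $I_G$ is prime for all $d$, and we do the same for $L_G$. By a cycle we mean a cycle of the underlying undirected graph. A \emph{sink of a cycle} is a vertex to which both of its arrows on the cycle point. We call $G$ \emph{tame} if the following two conditions hold.
\begin{enumerate}
\item[(T1)] If $k$ and $l$ are nonadjacent parents of $i$, then each child of $i$ is a child of $k$ and of $l$.
\item[(T2)] Each chordless cycle of length at least $4$ has length $4$ and two sinks.
\end{enumerate}
Our main result, Theorem~\ref{main}, says that $I_G$ is prime for all $d$ if and only if $G$ is tame.

The approach has parallels in the work of Herzog, Hibi, Hreinsd\'ottir, Kahle and Rauh \cite{HHHKR} on binomial edge ideals. They regard the minors of a conditional independence ideal as the edges of a graph. Relations are obtained by following paths, with the help of an ordering of the vertices. Further minimal primes appear when coordinates are set to zero in such a way that the graph falls apart. Their theorems concern one binary output variable and do not apply to $I_G$, but both halves of their method have analogues here. Our paths run in a graph whose vertices are products of marginals, and the coordinates which we set to zero are marginals too.

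In Section~1 we show that the vertices of a tame graph can be removed in a suitable order (Proposition~\ref{elimination}). In Section~2 this order is used to construct the paths, and Theorem~\ref{sufficient} states that $I_G=P_G$ for tame $G$. Section~3 shows that every other graph has a second minimal prime for some $d$. The local Markov ideal is treated in Section~4. For a large class of graphs, which includes the class of \cite{N}, we also decide primality for each fixed $d$ (Corollary~\ref{fixed}). Outside this class the answer can depend on $d$, and we do not determine this dependence.

\section{Markov ideals and tame graphs}

Let $U$ be ancestral and $x,y\in\X_U$. Delete from $\Gamma_U$ the vertices $i$ with $x_i=y_i$, and choose a union of connected components of the remaining graph. If $x',y'$ arise by exchanging the entries of $x$ and $y$ on this union, we call $p_xp_y-p_{x'}p_{y'}$ an \emph{exchange binomial on $U$}. The vertices of a family of $U$ at which $x$ and $y$ differ lie in one component. Hence
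\begin{equation}\label{pairs}
\{x_{\fa(i)},y_{\fa(i)}\}=\{x'_{\fa(i)},y'_{\fa(i)}\}\qquad\text{for all }i\in U.
\end{equation}

The first lemma is known. Part (b) is a form of \cite[Theorem 8]{GSS}, and we include the argument because our field is arbitrary.

\begin{Lemma}\label{basic}
{\em (a)} The exchange binomials generate $I_G$, and $L_G\subseteq I_G\subseteq P_G$.

{\em (b)} Let $I=L_G$ or $I=I_G$. If $\sqrt I$ is prime, then $\sqrt I=P_G$.
\end{Lemma}

\begin{proof}
(a) If $C$ separates $A$ from $A'$ in $\Gamma_U$, then $A$ and $A'$ can be enlarged to sets which partition $U\setminus C$ and are still separated. The original minors are sums of minors of the enlarged statement, and these are exchange binomials. Conversely, an exchange binomial is a minor of such a statement with $C=\{i:x_i=y_i\}$. The local statements are among the global ones, and \eqref{pairs} gives $I_G\subseteq P_G$.

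(b) Let $h$ be the product of all marginals. No marginal lies in $P_G$, because each of them takes the value $1$ at a suitable point mass. So $h\notin P_G$. For $x\in\X_{[n]}$ the local statement at $i$ gives
\[
p_{x_{[i]}}\,p_{x_{\pa(i)}}\equiv p_{x_{[i-1]}}\,p_{x_{\fa(i)}}\pmod I .
\]
Thus the homomorphism $Q\to(S/I)_h$ with $q_i(v)\mapsto p_v/p_{v_{\pa(i)}}$ sends $\Phi(p_x)$ to $p_x/p_\emptyset$. It follows that each form in $P_G$ is multiplied into $I$ by a power of $h$. This implies the assertion.
\end{proof}

We need a version of the exchange binomials in which the supports may differ. A similar argument appears in the proof of \cite[Theorem 4.2]{N}.

\begin{Lemma}\label{move}
If $x,y,x',y'$ have ancestral supports and $q^xq^y=q^{x'}q^{y'}$ in $\widetilde Q$, then $p_xp_y-p_{x'}p_{y'}\in I_G$.
\end{Lemma}

\begin{proof}
Write $x_i=+$ for $i$ outside the support of $x$, and similarly for $y,x',y'$. Then $\{x_i,y_i\}=\{x_i',y_i'\}$ for all $i$. Let $U$ be the union of the supports of $x$ and $y$. Partition $U$ into
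\[
C=\{i\in U:x_i=y_i\},\quad A=\{i\in U\setminus C:x_i'=x_i\},\quad A'=\{i\in U\setminus C:x_i'=y_i\}.
\]
Let $i\in U$, say $i$ lies in the support of $x$. Then $x_{\fa(i)}$ equals $x'_{\fa(i)}$ or $y'_{\fa(i)}$, so $\fa(i)$ misses $A'$ or $A$. Hence $C$ separates $A$ from $A'$ in $\Gamma_U$. Our binomial is the sum of the determinants $p_{aa'c}p_{bb'c}-p_{ab'c}p_{ba'c}$, where $c=x_C$, and $a,a',b,b'$ run through all ways of filling in the entries $+$ of $x_A,x_{A'},y_A,y_{A'}$.
\end{proof}

The rest of this section is combinatorial. The sinks of a cycle are never consecutive. So a chordless cycle of length at least $4$ violates (T2) exactly when at least three of its vertices are not sinks. We call such a cycle \emph{bad}.

A nonempty set $F\subseteq[n]$ is \emph{loose} if its largest element is nonadjacent to some other element of $F$, that is, if $F\not\subseteq\fa(\max F)$. A union of loose sets is loose. Let $B(j)$ be the union of all loose subsets of $\fa(j)$. Then $B(j)$ is empty or loose, and $B(j)\subseteq\pa(j)$. We say that $G$ is \emph{nested} if $B(i)\subseteq\pa(j)$, equivalently $B(i)\subseteq B(j)$, for each arrow $i\to j$.

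Suppose that $G$ is nested. The arrows $i\to j$ with $B(i)=B(j)$ form a graph on $[n]$, whose connected components we call \emph{blocks}. They play the role of the chain components in \cite{AMP}. For a block $\tau$ we write $B(\tau)$ for the common value of $B(j)$, $j\in\tau$.

\begin{Lemma}\label{blocks}
Let $G$ be nested, and let $\sigma$ and $\tau$ be blocks.
\begin{enumerate}
\item[{\em (a)}] A loose subset of $\fa(i)$ lies in $\pa(j)$ if $j=i$ or if $j$ is a descendant of $i$.
\item[{\em (b)}] One has $B(\tau)\cap\tau=\emptyset$. For $j\in\tau$ the set $\fa(j)\setminus B(\tau)$ is a clique of $G$ contained in $\tau$.
\item[{\em (c)}] If $B(\sigma)$ meets $\tau$, then $B(\tau)\subsetneq B(\sigma)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) follows from the definition, and $B(\tau)\cap\tau=\emptyset$ because $j\notin B(j)$. Let $i\in\fa(j)\setminus B(j)$. The set $\{k\in\fa(j):k\leq i\}$ is not loose, so it lies in $\fa(i)$. Hence $\fa(j)\setminus B(j)$ is a clique. The set $B(j)\cup\{i\}$ is not loose either, so $i$ exceeds all elements of $B(j)$. Therefore $B(j)\subseteq\fa(i)$, and thus $B(j)\subseteq B(i)$. Since $G$ is nested, $B(i)=B(j)$ and $i\in\tau$. This proves (b). In (c), an element of $B(\sigma)\cap\tau$ is a parent of the vertices of $\sigma$, and it does not belong to $B(\tau)$.
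\end{proof}

\begin{Lemma}\label{chordal}
Let $G$ be tame. Then $G$ is nested. Moreover, for each ancestral set $U$ the graph $\Gamma_U$ is chordal, and each of its nonempty cliques lies in a family of $U$.
\end{Lemma}

\begin{proof}
Let $i\to j$ with $B(i)\neq\emptyset$. Put $l=\max B(i)$, and choose $k\in B(i)\setminus\{l\}$ nonadjacent to $l$. By (T1) we have $k,l\in\pa(j)$. Let $v$ be a further element of $B(i)$. If $v$ is nonadjacent to $k$ or to $l$, then $v\in\pa(j)$ by (T1). Otherwise $k,v,l,j$ is a cycle in which $k,v,l$ are not sinks. By (T2) it has a chord, and this must be $v\to j$. So $G$ is nested.

Call a cyclic sequence of $r\geq3$ distinct vertices $v_1,\ldots,v_r$ a \emph{circuit} of an ancestral set $U$ if any two consecutive ones lie in a family of $U$, while no family of $U$ contains three of them or two nonconsecutive ones. We claim that there are no circuits.

Suppose there is one. Whenever $v_s$ and $v_{s+1}$ are nonadjacent in $G$, choose a common child $w_s\in U$. Let $j\in U$ be $w_s$ or a descendant of $w_s$. By Lemma~\ref{blocks}(a) we have $v_s,v_{s+1}\in\pa(j)$, so $\fa(j)$ contains no other $v_t$. In particular $j$ is not one of the $v_t$. It follows that the $w_s$ are distinct and pairwise nonadjacent, and that $v_s,v_{s+1}$ are the only $v_t$ adjacent to $w_s$. Inserting the $w_s$ into the sequence therefore gives a chordless cycle of $G$. No $v_t$ is a sink of this cycle, since otherwise $\fa(v_t)$ would contain $v_{t-1},v_t,v_{t+1}$. As $G$ is acyclic, the cycle does have a sink, so its length exceeds $r$. It is thus a bad cycle, and the claim follows.

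A chordless cycle of $\Gamma_U$ of length at least $4$ would be a circuit, so $\Gamma_U$ is chordal. Now let $D$ be a minimal nonempty clique of $\Gamma_U$ which lies in no family of $U$. Then $|D|\geq3$ and $D$ is loose, so $D$ has a loose subset $F$ with three elements. For each $v\in F$ choose $i_v\in U$ with $\fa(i_v)\cap D=D\setminus\{v\}$. Let $U'$ be the smallest ancestral set containing the three vertices $i_v$. By Lemma~\ref{blocks}(a) no family of $U'$ contains $F$. Hence $F$ is a circuit of $U'$, a contradiction.
\end{proof}

Let $G$ be tame. An ancestral set is \emph{full} if it is a union of blocks. Unions of full sets are full, and so is
\[
U_\sigma=\{i:B(i)\subseteq B(\sigma)\}
\]
for each block $\sigma$. For $j\in D\subseteq[n]$ and a full set $U$ containing $j$ put
\[
\F(U,D,j)=\{\fa(i)\cap D:\ i\in U,\ j\in\fa(i)\}.
\]
We call $j$ a \emph{leaf} of $D$ if, for every such $U$, one member of $\F(U,D,j)$ contains all the others. This notion combines the simplicial vertices of chordal graphs with the nest points of Brouwer and Kolen \cite{BK}.

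\begin{Lemma}\label{leaf}
Let $G$ be tame, let $E$ be empty or a family, and let $D\subseteq[n]$ with $D\not\subseteq E$. Then $D$ has a leaf outside $E$.
\end{Lemma}

\begin{proof}
We use induction on $|D|$. Let $U_0$ be the largest full set none of whose families contains $D$. If $U\not\subseteq U_0$, then $D$ itself belongs to $\F(U,D,j)$. So only the full sets $U\subseteq U_0$ have to be tested. In particular each element of $D\setminus U_0$ is a leaf, and we may assume that $D\setminus E\subseteq U_0$.

Suppose that $E=\fa(i_0)$ with $i_0\notin U_0$, and let $\sigma$ be the block of $i_0$. Then $U_\sigma\not\subseteq U_0$, so $D\subseteq\fa(i)$ for some $i$ with $B(i)\subseteq B(i_0)\subseteq E$. By Lemma~\ref{blocks}(b) the nonempty set $D\setminus E$ lies in the block of $i$. Hence $i\in U_0$, which is impossible. Therefore $E$ is empty or a family of $U_0$, and $D\subseteq U_0$.

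By Lemma~\ref{chordal} the restriction of $\Gamma_{U_0}$ to $D$ is chordal and not complete, and its maximal cliques have the form $\fa(i)\cap D$ with $i\in U_0$. The maximal cliques of a chordal graph are the nodes of a tree in which the cliques containing any given vertex form a subtree \cite{Ga}. Take as root a maximal clique containing $E\cap D$. Let $D'$ be a node of degree one other than the root, and let $\fa(i_1)\cap D$ be its neighbor. By induction $D'$ has a leaf $j\notin\fa(i_1)$. Then $D'$ is the only maximal clique containing $j$. So $j\notin E$, and $\F(U,D,j)=\F(U,D',j)$ for all full sets $U\subseteq U_0$ containing $j$. Thus $j$ is a leaf of $D$.
\end{proof}

We call $D\subseteq[n]$ \emph{admissible} if $B(i)\subseteq D$ for all $i\in D$, and if $\tau\cap D$ is empty or connected for each block $\tau$. The set $[n]$ is admissible.

\begin{Proposition}\label{elimination}
Let $G$ be tame, and let $D\neq\emptyset$ be admissible. Then there is a vertex $j\in D$ with the following properties, where $\tau$ is the block of $j$, $C$ is the set of neighbors of $j$ in $\tau\cap D$, and $F=B(\tau)\cup C\cup\{j\}$.
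\begin{enumerate}
\item[{\em (a)}] $C$ is a clique, and $D\setminus\{j\}$ is admissible.
\item[{\em (b)}] The sets $B(\sigma)\cap D$ which contain $j$ and are not contained in $F$ form a chain under inclusion, and they all contain $F$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Choose a leaf $j$ of $D$ with $|B(j)|$ maximal. Suppose that $j\in B(i)$ for some $i\in D$. Each family containing $i$ contains $B(i)$. So $\F(U,D,i)\subseteq\F(U,D,j)$ for each full set $U$ containing $i$. The greatest member of $\F(U,D,j)$ contains $\fa(i)\cap D$, and hence belongs to $\F(U,D,i)$. Thus $i$ is a leaf, and $|B(i)|>|B(j)|$ by Lemma~\ref{blocks}(c). This contradiction shows that $j\notin B(i)$ for all $i\in D$.

If $j\in\fa(i)$, then $i\in\tau$ or $j\in B(i)$, by Lemma~\ref{blocks}(b). In the second case the block of $i$ misses $D$, so that $\fa(i)\cap D=B(i)\cap D$. For $i\in U_\tau$ only the first case occurs. Hence each member of $\F(U_\tau,D,j)$ is the union of $B(\tau)$ and a clique in $\tau\cap D$ containing $j$, and the union of all members is $F$. Since $j$ is a leaf, $F$ is a member. So $C$ is a clique, and the removal of $j$ does not disconnect $\tau\cap D$. This proves (a).

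Let $\sigma$ and $\rho$ be blocks with $j\in B(\sigma)\cap B(\rho)$. The sets $F$, $B(\sigma)\cap D$ and $B(\rho)\cap D$ belong to $\F(U_\sigma\cup U_\rho,D,j)$, and every member lies in one of them. So one of the three contains the other two. Applying this first with $\rho=\sigma$ and then in general, we obtain (b).
\end{proof}

\section{The global Markov ideal of a tame graph}

Throughout this section $G$ is tame and a degree $N\geq1$ is fixed. Our aim is to show that $I_G$ and $P_G$ agree in degree $N$.

A \emph{context} is a pair $c=(\tau,u)$, where $\tau$ is a block and $u\in\X_{B(\tau)}$. Let $R_c\subseteq\widetilde Q$ be the $K$-algebra generated by the monomials
\[
g_{c,w}=\prod_{i\in\tau}q_i\bigl((u,w)_{\fa(i)}\bigr),\qquad w\in\X_\tau .
\]
We give these generators degree $1$ and denote their sum by $t_c$. Summing out the vertices of $\tau$ in decreasing order shows that $\varphi(t_c)=1$. Different contexts involve different variables, so the $R_c$ generate the subalgebra $\bigotimes_cR_c$ of $\widetilde Q$.

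Let $\mu_c=g_{c,w_1}\cdots g_{c,w_r}$ be a monomial of $R_c$. For a nonempty clique $C\subseteq\tau$ and $v\in\X_C$, let $\mu_c(v)$ be the number of $s$ with $(w_s)_C=v$. This does not depend on the factorization, because $C\subseteq\fa(\max C)$. Conversely, these numbers determine $\mu_c$, by Lemma~\ref{blocks}(b).

Let $D$ be admissible. A \emph{row} on $D$ is an element $x\in\X_U$ with $U\subseteq D$, such that $U$ contains $(\tau\cap D)\cup B(\tau)$ for each block $\tau$ which meets $U$. Thus the rows on $[n]$ are the elements whose support is a full set. We say that $x$ \emph{extends} $v\in\X_E$ if $E$ lies in the support of $x$ and $x_E=v$. A \emph{sample} on $D$ is a sequence of $N$ rows on $D$. For a given sample, $\nu(v)$ denotes the number of its rows which extend $v$. Two samples are \emph{adjacent} if they differ in at most two rows. In this way every set of samples becomes a graph.

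Let $\mu=(\mu_c)$ consist of one monomial of $R_c$ for each context $c$. We identify $\mu$ with $\prod_c\mu_c$ and put $\deg\mu=(\deg\mu_c)_c$. A sample on $D$ has \emph{type} $\mu$ if
\[
\nu(u,v)=\mu_{(\tau,u)}(v)
\]
for all contexts $(\tau,u)$, all nonempty cliques $C\subseteq\tau\cap D$ and all $v\in\X_C$. For a sample $x^1,\ldots,x^N$ on $[n]$ this means that $q^{x^1}\cdots q^{x^N}=\mu$. Given a vector $m=(m_c)$ of integers with $m\geq\deg\mu$, let $\Sa(\mu,m)$ be the set of samples on $[n]$ of type $\mu$ such that
\[
\nu(u)\geq m_{(\tau,u)}\qquad\text{for all contexts }(\tau,u).
\]
For $m=\deg\mu$ these inequalities hold automatically.

The next result provides the paths, and it shows that the existence of a sample can be tested one context at a time. We lift paths along a projection, as is customary for Markov bases; see \cite{Do,RS}.

\begin{Proposition}\label{samples}
There is a set $\M$ of nonnegative integer vectors $m$, and for each nonnegative $m$ there are monomial ideals $J_c(m)\subseteq R_c$, with the following properties.
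\begin{enumerate}
\item[{\em (a)}] The ideal $J_{(\tau,u)}(m)$ depends only on the entries $m_{(\rho,v)}$ with $B(\rho)\cap\tau\neq\emptyset$.
\item[{\em (b)}] For $\deg\mu\leq m$ one has $\Sa(\mu,m)\neq\emptyset$ if and only if $m\in\M$ and $\mu_c\in J_c(m)$ for all $c$.
\item[{\em (c)}] Any two samples in $\Sa(\mu,m)$ are joined by a path in $\Sa(\mu,m)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By repeated use of Proposition~\ref{elimination} we fix a chain of admissible sets from $[n]$ down to $\emptyset$. For each $D$ in the chain and each block $\sigma$ we shall define a function $\beta^D_\sigma\colon\X_{B(\sigma)\cap D}\to\NN$, which depends on $m$ but not on $\mu$. We let $\Sa^D$ be the set of samples on $D$ of type $\mu$ with $\nu(v)\geq\beta_\sigma^D(v)$ for all $\sigma$ and $v$. We start with $\beta^{[n]}_\sigma(v)=m_{(\sigma,v)}$, so that $\Sa^{[n]}=\Sa(\mu,m)$.

\medskip\noindent
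\emph{First Step. The bounds.}
Let $D'=D\setminus\{j\}$ follow $D$ in the chain, and let $\tau,C,F$ be as in Proposition~\ref{elimination}. If $j\notin B(\sigma)$, put $\beta^{D'}_\sigma=\beta^D_\sigma$. If $j\in B(\sigma)\cap D\subseteq F$, call $\sigma$ \emph{small} and put $\beta_\sigma^{D'}=0$. Number the remaining blocks $\sigma_1,\ldots,\sigma_r$ so that the sets $E_l=B(\sigma_l)\cap D$ satisfy
\[
E_0:=F\subseteq E_1\subseteq\cdots\subseteq E_r .
\]
Define functions $\delta_l$ and $\gamma_l$ on $\X_{E_l}$ by descending recursion. Put $\delta_r=0$, and for $l=r,\ldots,1$ put
\[
\gamma_l=\max(\beta^D_{\sigma_l},\delta_l),\qquad
\delta_{l-1}(v)=\sum_{v'\in\X_{E_l}\text{ extending }v}\gamma_l(v').
\]
Finally set
\[
\beta^{D'}_{\sigma_l}(v)=\sum_{a\in[d_j]}\gamma_l(v,a)\qquad\text{for }v\in\X_{E_l\setminus\{j\}},\ 1\leq l\leq r.
\]
Induction along the chain shows:
\begin{enumerate}
\item[(i)] $\beta^D_\sigma$ depends only on the entries $m_{(\rho,v)}$ with $B(\sigma)\cap D\subseteq B(\rho)$;
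\item[(ii)] if $\sigma$ meets $D$, then $B(\sigma)\subseteq D$ and $\beta_\sigma^D(v)=m_{(\sigma,v)}$.
\end{enumerate}

For small $\sigma$, Lemma~\ref{blocks}(c) shows that $B(\sigma)\cap D=B(\tau)\cup C_\sigma$ for a clique $C_\sigma\subseteq\tau$ containing $j$. For each context $c=(\tau,u)$ of the block $\tau$ consider the conditions
\begin{equation}\label{ideal}
\begin{aligned}
\mu_c(v)&\geq\beta^D_\sigma(u,v)&&\text{for all small $\sigma$ and all }v\in\X_{C_\sigma},\\
\mu_c(v)&\geq\delta_0(u,v)&&\text{for all }v\in\X_{C\cup\{j\}}.
\end{aligned}
\end{equation}
The monomials $\mu_c$ satisfying \eqref{ideal} span an ideal $J^j_c(m)$ of $R_c$. By (i) it depends only on the $m_{(\rho,v)}$ with $j\in B(\rho)$.

For a sample in $\Sa^D$, descending induction gives $\nu\geq\gamma_l$ on $\X_{E_l}$ for $l\geq1$, and $\nu\geq\delta_0$ on $\X_F$. So if $\Sa^D\neq\emptyset$, then \eqref{ideal} holds for all $u$, and deleting the entries at $j$ defines a map $\Sa^D\to\Sa^{D'}$.

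In the next three steps we assume \eqref{ideal} for all $u$. We show that each sample in $\Sa^{D'}$ has a preimage in $\Sa^D$, and that $\Sa^D$ is connected if $\Sa^{D'}$ is.

\medskip\noindent
\emph{Second Step. Description of the preimages.}
Define $\gamma_0$ on $\X_F$ by $\gamma_0(u,v)=\mu_{(\tau,u)}(v)$. For $0\leq l\leq r$ and $v\in\X_{E_l}$ take $\gamma_l(v)-\delta_l(v)\geq0$ \emph{tokens} of \emph{level} $l$ with \emph{label} $v$. Then for $v\in\X_{E_l}$ exactly $\gamma_l(v)$ tokens have level at least $l$ and a label extending $v$. The entry of a label at $j$ is the \emph{color} of the token, and the rest of the label is its \emph{pattern}. We fix an ordering of the tokens in which the levels weakly decrease.

Let $\mathbf y\in\Sa^{D'}$. A \emph{placement} on $\mathbf y$ puts the tokens on distinct rows of $\mathbf y$, each on a row which extends its pattern. Its \emph{lift} is obtained by giving each occupied row the color of its token as entry at $j$. We claim that the lifts are precisely the preimages of $\mathbf y$ in $\Sa^D$.

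We first check that a lift consists of rows on $D$. If $C=\emptyset$, then $\tau\cap D=\{j\}$ by connectedness, and this is clear. If $C\neq\emptyset$, the type condition for $C$ shows that exactly $\sum_u\deg\mu_{(\tau,u)}$ rows of $\mathbf y$ have a support meeting $\tau$. This is the number of tokens, and tokens can only be put on such rows. So exactly these rows receive an entry at $j$, as required.

The lift satisfies $\nu=\gamma_0$ on $\X_F$. It has type $\mu$, since each clique in $\tau\cap D$ containing $j$ lies in $C\cup\{j\}$. The bounds of the small blocks hold by \eqref{ideal}, those of the $\sigma_l$ hold because $\nu\geq\gamma_l$, and the others do not involve $j$. So the lift belongs to $\Sa^D$.

Conversely, let $\mathbf x\in\Sa^D$ be a preimage of $\mathbf y$. Go through the tokens in order, and put each on a free row of $\mathbf x$ which extends its label. When a token of level $l$ with label $v$ is reached, every occupied row extending $v$ carries an earlier token, whose label extends $v$. There are fewer than $\gamma_l(v)\leq\nu(v)$ such tokens, so a free row is available. Since $\nu=\gamma_0$ on $\X_F$, in the end every row with an entry at $j$ is occupied. Thus $\mathbf x$ is a lift.

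\medskip\noindent
\emph{Third Step. Existence of placements.}
For $\mathbf y\in\Sa^{D'}$ and $v\in\X_{E_l\setminus\{j\}}$ we have
\[
\sum_{a\in[d_j]}\gamma_l(v,a)\leq\nu(v).
\]
For $l\geq1$ this is the bound $\beta^{D'}_{\sigma_l}$. For $l=0$ and $C\neq\emptyset$ equality holds, by the type condition. For $l=0$ and $C=\emptyset$ the left side is $\deg\mu_{(\tau,v)}$, which by (ii) is at most $m_{(\tau,v)}=\beta^D_\tau(v)=\beta_\tau^{D'}(v)$.

The left side counts the tokens of level at least $l$ whose pattern extends $v$. So the counting argument of the Second Step applies to patterns. If the tokens are placed in order, a suitable free row is always available, no matter which rows were chosen before.

\medskip\noindent
\emph{Fourth Step. Paths.}
Let $\pi\neq\pi'$ be placements on $\mathbf y$, and let $z$ be the first token at which they differ. If the row $\pi'(z)$ is free under $\pi$, move $z$ there. Otherwise $\pi$ puts a later token $z'$ on this row. The row extends both patterns, so the pattern of $z$ extends that of $z'$, and we may interchange $z$ and $z'$ in $\pi$. In either case the lift changes in at most two rows, and the new placement agrees with $\pi'$ up to and including $z$. Hence the preimages of $\mathbf y$ form a connected graph.

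Now let $\mathbf y,\mathbf y'\in\Sa^{D'}$ agree outside a set $Z$ of at most two positions. Order the positions so that those in $Z$ come last. In both samples put each token in turn on the first suitable free row. By induction on the tokens, the positions outside $Z$ receive the same tokens in both samples. So $\mathbf y$ and $\mathbf y'$ have adjacent preimages. It follows that $\Sa^D$ is connected if $\Sa^{D'}$ is.

\medskip
It remains to look at the end of the chain. There is only one sample on $\emptyset$, and it lies in $\Sa^\emptyset$ if and only if $\beta_\sigma^\emptyset\leq N$ for all $\sigma$. Let $\M$ be the set of those $m$ for which this holds, and put $J_{(\tau,u)}(m)=\bigcap_{j\in\tau}J^j_{(\tau,u)}(m)$. Then (a), (b) and (c) follow by going up the chain.
\end{proof}

The proposition controls the relations among the monomials $q^x$ in $\widetilde Q$. We must still show that no further relations arise in $Q$. For this we use an elementary fact, which follows by induction on $r$ after grouping the terms of a linear relation according to $f_1$.

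\begin{Lemma}\label{triangular}
Let $\mathcal B$ be a set of sequences $(f_1,\ldots,f_r)$, and let $\varphi_s$ map the $s$th entries to a vector space $V_s$. Suppose that for each $s$ and each initial segment $(f_1,\ldots,f_{s-1})$, the distinct entries $f_s$ which follow it in $\mathcal B$ have linearly independent images. Then the tensors $\varphi_1(f_1)\otimes\cdots\otimes\varphi_r(f_r)$ given by the members of $\mathcal B$ are linearly independent.
\end{Lemma}

\begin{Theorem}\label{sufficient}
If $G$ is tame, then $I_G=P_G$ for all $d$.
\end{Theorem}

\begin{proof}
Let $T\subseteq\bigotimes_cR_c$ be the span of the types of all samples on $[n]$, and let $T_m$ be its part of multidegree $m$. By Proposition~\ref{samples}(b),
\[
T=\bigoplus_{m\in\M}T_m,\qquad T_m=\bigotimes_cJ_c(m)_{m_c}.
\]
By Proposition~\ref{samples}(c) and Lemma~\ref{move}, the class of $p_{x^1}\cdots p_{x^N}$ modulo $I_G$ depends only on the type of the sample $x^1,\ldots,x^N$. We obtain a surjective linear map
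\[
\psi\colon T\to(S/I_G)_N,\qquad q^{x^1}\cdots q^{x^N}\mapsto p_{x^1}\cdots p_{x^N},
\]
whose composition with the map induced by $\Phi$ is $\varphi$.

For each monomial ideal $J\subseteq R_c$ and each $s\geq0$ choose a complement $W(J,s)$ of $t_cJ_{s-1}$ in $J_s$, together with a basis of it. Put
\[
T'=\bigoplus_{m\in\M}T'_m,\qquad T'_m=\bigotimes_cW(J_c(m),m_c).
\]
We show that $\psi(T')=\psi(T)$ and that $\varphi$ is injective on $T'$. Then $\Phi$ is injective on $(S/I_G)_N$, and since $N$ is arbitrary the theorem follows.

\medskip\noindent
\emph{First Step.}
We prove $\psi(T_m)\subseteq\psi(T')$ by induction on $\sum_cm_c$. The space $T_m$ is spanned by $T_m'$ and by elements $t_c\mu$. Here $c=(\tau,u)$ is a context, $\deg\mu$ arises from $m$ by lowering $m_c$ by one, and $\mu_{c'}\in J_{c'}(m)$ for all $c'$.

By Proposition~\ref{samples}(b) there is a sample in $\Sa(\mu,m)$. In particular $\mu\in T$. At least $m_c$ rows of this sample extend $u$, and only $m_c-1$ of them have $\tau$ in their support. Let $x$ be one of the others. For each $w\in\X_\tau$ the element $(x,w)$ is a row, and
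\[
q^{(x,w)}=q^xg_{c,w},\qquad\sum_{w\in\X_\tau}p_{(x,w)}=p_x .
\]
Hence $\psi(t_c\mu)=\psi(\mu)$, and this lies in $\psi(T')$ by induction.

\medskip\noindent
\emph{Second Step.}
We prove that $\varphi$ is injective on $\bigoplus_{s\geq0}W(J,s)$ for each monomial ideal $J\subseteq R_c$, where $c=(\tau,u)$.

Write each monomial of $(R_c)_s$ as a product $\prod_{i\in\tau}f_i$, where $f_i$ involves only the variables $q_i(\cdot)$. The set $\pa(i)\cap\tau$ is empty, or it is a clique and lies in $\fa(i')$ for some $i'\in\tau$ with $i'<i$. So for each $w\in\X_{\pa(i)}$, the degree of $f_i$ in the group of variables $q_i(w,1),\ldots,q_i(w,d_i)$ is determined by $s$ and the earlier factors. Monomials which have a fixed degree in each group stay linearly independent when the sum of each group is set equal to $1$. By Lemma~\ref{triangular}, $\varphi$ is injective on $(R_c)_s$.

Since $R_c$ is a domain, we have $J_s=\bigoplus_{s'\leq s}t_c^{\,s-s'}W(J,s')$. As $\varphi(t_c)=1$, the map $\varphi$ is injective on $\bigoplus_{s'\leq s}W(J,s')$ for every $s$.

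\medskip\noindent
\emph{Third Step.}
List the contexts $(\tau,u)$ as $c_1,\ldots,c_r$ so that $|B(\tau)|$ weakly decreases. Each defining relation of $Q$ involves the variables of only one context, so $Q$ is a tensor product with one factor for each $c_s$. The chosen bases give a basis of $T'$ which consists of products $f_1\cdots f_r$ with $f_s\in W(J_{c_s}(m),m_{c_s})$.

The factors $f_1,\ldots,f_{s-1}$ determine $m_{c_1},\ldots,m_{c_{s-1}}$. By Proposition~\ref{samples}(a) and Lemma~\ref{blocks}(c), they therefore determine the ideal $J_{c_s}(m)$. By the Second Step the factors $f_s$ which can follow them have linearly independent images under $\varphi$. Lemma~\ref{triangular} now shows that $\varphi$ is injective on $T'$.
\end{proof}

\section{Vanishing marginals and further minimal primes}

We now show that tameness is necessary. In \cite[Section 3]{HHHKR}, the minimal primes other than the toric one come from structural zeros, which make some of the minors vanish for a trivial reason. We achieve the same with the vector
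\[
\varepsilon=(1,-1,0,\ldots,0).
\]
If a table has the factor $\varepsilon(x_s)$ and does not otherwise depend on $x_s$, then every marginal which sums over $x_s$ is zero. Components with vanishing marginals were found for three random variables in \cite[Theorem 1]{GSS}.

\begin{Lemma}\label{retract}
Let $A$ be ancestral, and let $H$ be the restriction of $G$ to $A$. If $\sqrt{I_G}=P_G$, then $\sqrt{I_H}=P_H$.
\end{Lemma}

\begin{proof}
Identify the polynomial ring of $H$ with $S_A=K[p_x:x\in\X_A]\subseteq S$. Then $P_H\subseteq P_G$. Define a retraction $S\to S_A$ by sending a variable $p_x$ to $p_{x_A}$ if $x_i=1$ for all $i\notin A$, and to $0$ otherwise. Since $\Gamma_{U\cap A}$ is a subgraph of $\Gamma_U$, it maps each exchange binomial on $U$ to zero or to an exchange binomial on $U\cap A$. So $I_G\cap S_A\subseteq I_H$, and the assertion follows.
\end{proof}

\begin{Proposition}\label{notnested}
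Suppose that $G$ is not nested, and choose an arrow $i\to j$ and a vertex $k\in B(i)\setminus\pa(j)$. If $d_k>\prod_{l\in\fa(j)}d_l$, then $\sqrt{I_G}\neq P_G$.
\end{Proposition}

Since $k\notin\fa(j)$, such vectors $d$ exist.

\begin{proof}
By Lemma~\ref{retract} we may assume that $j=n$ and that all other vertices are ancestors of $n$. Define $\theta\colon S\to\widetilde Q$ by
\[
\theta(p_x)=\varepsilon(x_n)\prod_{l<n}q_l(x_{\fa(l)}).
\]
A proper ancestral set does not contain $n$, so $\theta$ kills all its marginals. By \eqref{pairs}, $\theta$ also kills the exchange binomials on $[n]$. Hence $\dim S/I_G\geq\dim\theta(S)$.

Put $e_F=\prod_{l\in F}(d_l-1)$, and let $\Delta$ be the set of all subsets of the families $\fa(l)$ with $l<n$. The dimension of the toric ring $\theta(S)$ is the rank of its exponent matrix. The row space of this matrix is spanned by the $\mathbb Q$-valued functions on $\X_{[n-1]}$ which depend on only one of these families. It has as a basis the indicator functions of the conditions $x_F=a$, where $F\in\Delta$ and no entry of $a$ is $1$. Thus, as in \cite{HS},
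\[
\dim\theta(S)=\sum_{F\in\Delta}e_F .
\]
On the other hand, $S/P_G$ embeds into a polynomial ring in one variable over $Q$. So
\[
\dim S/P_G\leq1+\sum_{l=1}^n(d_l-1)\prod_{l'\in\pa(l)}d_{l'}=\sum_{F\text{ not loose}}e_F ,
\]
where the last sum includes $F=\emptyset$. The sets in this sum which do not contain $n$ belong to $\Delta$. Those which contain $n$ contribute less than $\prod_{l\in\fa(n)}d_l$. But $\Delta$ also contains the loose set $B(i)$, and $e_{B(i)}\geq d_k-1\geq\prod_{l\in\fa(n)}d_l$. Therefore $\dim S/I_G>\dim S/P_G$.
\end{proof}

For cycles we use the quartic of the model of no three-way interaction \cite{DS}. Tables supported on one term of a quartic are used for undirected cycles in \cite{GMS,KRS}.

\begin{Proposition}\label{badcycle}
If $G$ is nested and has a bad cycle, then $\sqrt{I_G}\neq P_G$ for every $d$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{retract} we may assume that each vertex lies on the cycle or has a descendant on it. Let $\Sigma$ be the set of vertices without children, and let $v_1,\ldots,v_r$ be the vertices of the cycle which are not its sinks, in cyclic order. Then $r\geq3$, no $v_s$ lies in $\Sigma$, and consecutive $v_s$ are adjacent in $\Gamma_{[n]}$.

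Any set $F$ of three of the $v_s$ is loose. For otherwise $\max F$ would have two parents on the chordless cycle, and would be one of its sinks. If $F$ were contained in a family, then by Lemma~\ref{blocks}(a) some vertex of the cycle would have three parents on the cycle. This is impossible. So each family misses one of the sets
\[
V_1=\{v_1\},\qquad V_2=\{v_2\},\qquad V_3=\{v_3,\ldots,v_r\},
\]
while the union of any two of them is connected in $\Gamma_{[n]}$.

For $\alpha\in\{1,2\}^3$ let $x^\alpha\in\X_{[n]}$ have the entry $\alpha_s$ on $V_s$ and the entry $1$ elsewhere. Call $\alpha$ even or odd according to the parity of $\alpha_1+\alpha_2+\alpha_3$. If a family misses $V_s$, then changing $\alpha_s$ reverses the parity and preserves the restriction of $x^\alpha$ to this family. Hence
\[
f=\prod_{\alpha\text{ even}}p_{x^\alpha}-\prod_{\alpha\text{ odd}}p_{x^\alpha}\in P_G .
\]
Define a point $\xi$ by $\xi_x=\prod_{s\in\Sigma}\varepsilon(x_s)$ if $x$ agrees outside $\Sigma$ with $x^\alpha$ for some even $\alpha$, and by $\xi_x=0$ otherwise. Then $f(\xi)=1$. It remains to show that all exchange binomials vanish at $\xi$.

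A proper ancestral set misses a vertex of $\Sigma$, so its marginals vanish at $\xi$. Let $p_xp_y-p_{x'}p_{y'}$ be an exchange binomial on $[n]$ with a term which is nonzero at $\xi$, say $\xi_x\xi_y\neq0$. The set of vertices outside $\Sigma$ at which $x$ and $y$ differ is empty or is the union of two of the $V_s$. It is therefore exchanged completely or not at all. So outside $\Sigma$ the unordered pairs $\{x,y\}$ and $\{x',y'\}$ agree, and $\xi_{x'}\xi_{y'}=\xi_x\xi_y$.
\end{proof}

We can now state the classification.

\begin{Theorem}\label{main}
For an acyclic directed graph $G$ and any field $K$ the following conditions are equivalent:
\begin{enumerate}
\item[{\em (a)}] $G$ is tame;
\item[{\em (b)}] $I_G=P_G$ for all $d$;
\item[{\em (c)}] $I_G$ is prime for all $d$;
\item[{\em (d)}] $I_G$ has only one minimal prime for all $d$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Theorem~\ref{sufficient} gives (a) $\Rightarrow$ (b), and (b) $\Rightarrow$ (c) $\Rightarrow$ (d) is trivial.

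(d) $\Rightarrow$ (a): By Lemma~\ref{basic}(b) we have $\sqrt{I_G}=P_G$ for all $d$. So $G$ is nested, by Proposition~\ref{notnested}. Two nonadjacent parents of $i$ form a loose subset of $\fa(i)$, and hence (T1) holds. Proposition~\ref{badcycle} gives (T2).
\end{proof}

Since nested graphs satisfy (T1), the same results yield

\begin{Corollary}\label{fixed}
Let $G$ be nested, and fix $d$. Then $I_G$ is prime if and only if $G$ has no bad cycle.
\end{Corollary}

\begin{Examples}
(a) Suppose that the underlying graph of $G$ is a forest. Then $I_G$ is prime for all $d$ if and only if no vertex with two or more parents has a child. This extends \cite[Theorem 6]{GSS}.

(b) Let $G$ be transitive, so that its arrows are the strict relations of a partial order. Then $G$ is nested, and the arrows along a chordless cycle of length at least $4$ alternate. So for each $d$, the ideal $I_G$ is prime if and only if the poset contains no induced crown with six or more elements.

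(c) Suppose that $G$ becomes perfect when its sinks are removed, and let $K=\mathbb R$. Then $B(i)=\emptyset$ whenever $i$ has a child, so $G$ is nested. By \cite[Theorem 4.2]{N} the quadrics of $P_G$ generate $I_G$ for such a graph. Hence $P_G$ is generated by quadrics if and only if $G$ has no bad cycle.
\end{Examples}

\section{Local Markov ideals}

The local ideal is generated by only $n$ statements, and one more condition is needed:
\begin{enumerate}
\item[(T3)] For each ancestral set $U$, any two vertices which have a child in $U$ are adjacent in $\Gamma_U$.
\end{enumerate}

\begin{Proposition}\label{localglobal}
Fix $d$. If $G$ satisfies {\em (T3)}, then $L_G=I_G$. Otherwise $L_G$ has more than one minimal prime.
\end{Proposition}

\begin{proof}
For an ancestral set $U$ let $\Sigma_U$ be the set of its vertices without a child in $U$. The neighbors of $s\in\Sigma_U$ in $\Gamma_U$ are the parents of $s$, and these lie outside $\Sigma_U$.

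Assume (T3), and consider an exchange binomial with $x,y\in\X_U$. The vertices of $U\setminus\Sigma_U$ at which $x$ and $y$ differ lie in one component. Each other component is a single vertex $s\in\Sigma_U$ with $x_{\pa(s)}=y_{\pa(s)}$. Complementary unions of components give the same binomial, so we may assume that only such vertices $s$ are exchanged. Exchanging them one at a time, we write the binomial as a telescoping sum of minors of the statements $\{s\}\ci U\setminus\fa(s)\mid\pa(s)$. These minors lie in $L_G$, because $U$ contains no descendant of $s$. Thus $L_G=I_G$.

Now suppose that $k,l\in U\setminus\Sigma_U$ are distinct and nonadjacent in $\Gamma_U$. Define a point $\xi$ by $\xi_x=\prod_{s\in\Sigma_U}\varepsilon(x_s)$ if $x_k=x_l\in\{1,2\}$ and $x_i=1$ for all $i\notin\Sigma_U\cup\{k,l\}$, and by $\xi_x=0$ otherwise. We evaluate at $\xi$ the matrices of the local statement at a vertex $i$. For $i\notin U$ they have at most one nonzero row. For $i\in\Sigma_U$ their columns are multiples of $\varepsilon$. For $i\in U\setminus\Sigma_U$ they are zero, since $i$ has a descendant in $\Sigma_U$. So $L_G$ vanishes at $\xi$.

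Let $x\in\X_U$ have all entries $1$, and let $y$ arise from $x$ by changing the entries at $k$ and $l$ to $2$. The exchange at $k$ gives a binomial in $P_G$ with value $1$ at $\xi$. Hence $\sqrt{L_G}\neq P_G$, and Lemma~\ref{basic}(b) applies.
\end{proof}

Together with Theorem~\ref{main} this proves

\begin{Theorem}\label{local}
The ideal $L_G$ is prime for all $d$ if and only if $G$ satisfies {\em (T1)}, {\em (T2)} and {\em (T3)}. In this case $L_G=P_G$.
\end{Theorem}

\begin{Example}
The $30$ noncomplete networks on four vertices are listed in \cite[Table 1]{GSS}. Condition (T1) fails for the numbers $10$ and $21$, condition (T2) for $15$ and $17$, and condition (T3) for $11$, $16$, $18$ and $26$. So $I_G$ is prime for all $d$ in $26$ cases, and $L_G$ is prime for all $d$ in $22$ cases. This agrees with the case analysis in \cite[Section 5]{GSS}. According to the same table, the networks $10$ and $21$ have prime ideals when all variables are binary. Thus the hypothesis that $G$ is nested cannot be omitted from Corollary~\ref{fixed}.
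\end{Example}

\end{document}
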